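\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\def\eps{\epsilon}
\def\P{{\cal P}}
\def\aem{\alpha_{\rm em}}
\def\msbar{\overline{\rm MS}}

\title{\bf On the three-loop BSM corrections to $h\to\gamma\gamma$\\ in the aligned THDM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to three loops the BSM contributions to $h\to\gamma\gamma$ that are controlled by the quartic scalar couplings. We obtain a closed formula for the aligned THDM with degenerate heavy scalars, either at $\tan\beta=1$ or with an inert doublet, and for the $Z_2$-symmetric real-triplet model. At this order the amplitude contains a logarithm of the mass of the SM-like Higgs boson, and the low-energy theorem must be supplemented with loops of light particles. For generic heavy masses and $\tan\beta$ we determine that logarithm, and we restore in the known two-loop quartic corrections the exact dependence on $m_h/m_W$ and $m_h/m_t$.
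\end{abstract}

\section{Introduction}

The couplings of the $125$-GeV Higgs boson agree so far with those of the Standard Model (SM). This leaves room for additional scalars below the TeV scale, provided that they hardly mix with the observed one. In the Two-Higgs-Doublet Model (THDM) this situation is known as alignment~\cite{GH}. The new scalars can then owe much of their mass to quartic couplings as large as ${\cal O}(10)$, which makes the convergence of perturbation theory a practical concern. Two-loop effects of these couplings have been computed for the $\rho$ parameter~\cite{rho}, for the trilinear Higgs couplings and Higgs pair production~\cite{hhh}, and, in singlet and inert-doublet models, for single-Higgs couplings~\cite{single}.

For $h\to\gamma\gamma$, the two-loop beyond-the-SM (BSM) corrections in the aligned THDM were obtained by Degrassi and Slavich~\cite{DS}. They neglected the electroweak gauge couplings and $m_h$, and used the low-energy theorem (LET) that relates the amplitude to the photon self-energy~\cite{LET}. The Inert Doublet Model (IDM) and the real-triplet model were then treated at the same order in refs.~\cite{ABK} and~\cite{DST}. These corrections can be comparable with the one-loop BSM term. To our knowledge, the next term of the series has not been computed in any of these models.

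In this paper we compute that term, for heavy scalars that form a degenerate multiplet. Our main result is eq.~(\ref{main}). Its central new ingredient is the three-loop photon self-energy, which we derive analytically. The calculation also involves light-particle diagrams that contain the trilinear Higgs coupling induced by the heavy scalars. Some of these are known from studies of an anomalous trilinear coupling~\cite{DGMP,GoH}, and we take them from ref.~\cite{DGMP}. Similar insertions were considered for the Higgs self-couplings in ref.~\cite{BNW}. The formula that combines all the pieces holds for generic masses and $\tan\beta$, where it improves the two-loop result of ref.~\cite{DS}. We do not evaluate the three-loop self-energy in that generic case.

Section~2 defines the model and our approximations, section~3 gives the amplitude and its checks, section~4 illustrates the size of the corrections, and section~5 concludes. All the new loop integrals are evaluated in two appendices.

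\section{The Higgs sector of the aligned THDM}

\subsection{The scalar potential and the degenerate scenario}

In the Higgs basis, where only $\Phi_1$ has a vacuum expectation value, the CP-conserving potential is
\begin{align}
V_0={}&M_{11}^2|\Phi_1|^2+M^2|\Phi_2|^2+\tfrac12\Lambda_1|\Phi_1|^4+\tfrac12\Lambda_2|\Phi_2|^4
+\Lambda_3|\Phi_1|^2|\Phi_2|^2+\Lambda_4|\Phi_1^\dagger\Phi_2|^2\nonumber\\
&+\Big[\tfrac12\Lambda_5(\Phi_1^\dagger\Phi_2)^2+\big(\Lambda_6|\Phi_1|^2+\Lambda_7|\Phi_2|^2-M_{12}^2\big)\Phi_1^\dagger\Phi_2+{\rm h.c.}\Big].
\end{align}
Tree-level alignment means $\Lambda_6=M_{12}^2=0$. Then $\Phi_1$ contains $h$ and the Goldstone bosons, and $\Phi_2$ contains the heavy scalars $H$, $A$ and $H^\pm$. Our $M^2$ is the $M_{22}^2$ of ref.~\cite{DS}. It equals the parameter called $M^2$ there only at the tree level and for $m_h\to0$.

We call \emph{degenerate} the scenario $\Lambda_4=\Lambda_5=\Lambda_6=\Lambda_7=M_{12}^2=0$. In terms of real components $\vec\phi$ and $\vec S$ of the two doublets,
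\begin{equation}
V_0=\tfrac12M_{11}^2\vec\phi^{\,2}+\tfrac18\Lambda_1(\vec\phi^{\,2})^2+\tfrac12\big(M^2+\eta\,\vec\phi^{\,2}\big)\vec S^{\,2}+\tfrac18\Lambda_2(\vec S^{\,2})^2,\qquad \eta=\Lambda_3/2 .
\end{equation}
We allow $\vec S$ to have $N$ components, and denote by $q^2$ the sum of the squared electric charges of the complex fields that it contains. The $O(4)\times O(N)$ symmetry protects this form of the potential from scalar loops. It describes:
\begin{itemize}
\item the IDM with $m_H=m_A=m_{H^\pm}$, for $N=4$ and $q^2=1$;
\item the THDM of ref.~\cite{DS} with the same spectrum and $\tan\beta=1$, if in addition $\Lambda_2=\Lambda_1$;
\item the general $Z_2$-symmetric real-triplet model (scenario B of ref.~\cite{DST}), for $N=3$, $q^2=1$, $\Lambda_3=\lambda_{HT}$ and $\Lambda_2=2\lambda_T$.
\end{itemize}
In a background $\phi=|\vec\phi\,|$, the heavy mass is $m^2=M^2+\eta\phi^2$ and the $hSS$ coupling is $a=2\eta\phi$. With $\kappa=1/(16\pi^2)$ and $Q$ the renormalization scale, we define
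\begin{equation}
L=\ln\frac{m^2}{Q^2},\quad x=1-\frac{M^2}{m^2},\quad \xi=\kappa\,\eta,\quad y=\frac{\kappa a^2}{m^2}=4\xi x,\quad \lambda=\frac{N+2}{2}\,\kappa\Lambda_2 .
\end{equation}

\subsection{Renormalization and the effective Lagrangian}

All parameters of the potential and the field $\phi$ are renormalized in the $\msbar$ scheme, while $m_h$ is the pole mass. We multiply the gauge couplings, the top Yukawa coupling $y_t$ and $m_h$ by a common small factor, and keep the leading term of the amplitude at each loop order. We thus neglect the light masses compared with the heavy ones, but \emph{not compared with each other}. The remaining Yukawa couplings are set to zero.

In this limit every diagram factorizes~\cite{Smirnov}. Its hard subdiagrams are Taylor-expanded in the light masses and momenta, and they provide the vertices of an effective Lagrangian (see ref.~\cite{BKMP} for the one-loop matching). In the unitary gauge,
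\begin{equation}
{\cal L}=\tfrac12Z_h(\partial\phi)^2-V+\tfrac14g^2\phi^2Z_G\,W^+_\mu W^{-\mu}-\tfrac{1}{\sqrt2}y_t\phi\,\bar tt+\frac{\aem}{48\pi}\,\omega\,F_{\mu\nu}F^{\mu\nu}+\dots
\label{Leff}
\end{equation}
Here $Z_h$, $Z_G$, $V$ and $\omega$ are functions of $\phi$, and $\aem\,\omega/(12\pi)$ is the hard part of the photon self-energy $\Pi_{\gamma\gamma}(0)$. In a renormalizable background gauge, each hard gauge-boson line costs two gauge couplings. The four functions can therefore be computed with scalar lines only, the light ones being massless. By gauge invariance, $Z_G$ is also the coefficient of the kinetic term of the charged Goldstone boson.

At the accuracy that we need, the vacuum $\phi=v$ satisfies $V'(v)=V''(v)=0$. This fixes $M_{11}^2$ and $\Lambda_1$ as quantities of one-loop order. Outside the degenerate scenario, the heavy neutral field acquires a $\phi$-dependent value. We impose alignment by requiring that this value and its first derivative vanish at $v$, which fixes $M_{12}^2$ and $\Lambda_6$. It then has no effect on the vertices with a single $h$.

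The third derivative of $V$ does not vanish. At one loop~\cite{KOSY},
\begin{equation}
V'''(v)=\frac{4\kappa}{v^3}\sum_{s}\frac{(m_s^2-M^2)^3}{m_s^2},\qquad \delta_\lambda\equiv\frac{v\,V'''(v)}{3m_h^2},
\label{V3}
\end{equation}
where the sum runs over the real heavy fields, and $\delta_\lambda$ is the relative shift of the trilinear Higgs coupling.

\section{Leading three-loop contributions to $\Gamma[h\to\gamma\gamma]$}

We normalize the amplitude as in ref.~\cite{DS},
\begin{equation}
\Gamma(h\to\gamma\gamma)=\frac{G_\mu\aem^2m_h^3}{128\sqrt2\,\pi^3}\,|\P|^2,\qquad
\P^{1\ell}=\P_W+\P_t+\frac{q^2x}{3}.
\end{equation}
For generic masses, $x$ stands for $1-M^2/m_{H^\pm}^2$. With $\tau=m_h^2/(4m_W^2)$ and $\tau=m_h^2/(4m_t^2)$, respectively,
\begin{equation}
\P_W=-\frac{2\tau^2+3\tau+3(2\tau-1)\arcsin^2\!\sqrt\tau}{\tau^2},\qquad
\P_t=\frac83\,\frac{\tau+(\tau-1)\arcsin^2\!\sqrt\tau}{\tau^2}.
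\end{equation}

\subsection{Structure of the amplitude for generic masses}

We select the relevant diagrams of the effective theory by chiral power counting~\cite{chiral}. Assign weight one to each derivative, gauge or Yukawa coupling, factor of $m_h$ and fermion bilinear. A diagram with $l$ light loops and $n_w$ vertices of weight $w$ has weight
\begin{equation}
2+2\,(l-n_0+n_4+2n_6+\dots).
\end{equation}
The one-loop amplitude has weight four, and we discard higher weights. The vertices of weight zero are the cubic and higher $h$ couplings induced by the heavy scalars. Each bosonic vertex with $w\ne2$ costs at least one hard loop.\footnote{Tree-level exchange of the heavy scalars gives four-quark vertices with $w\ge4$. They require $l\geq2$, and cannot enter at weight four through three loops.} No diagram of weight two has two external photons at this order. Through three loops, four cases remain.

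\begin{enumerate}
\item $l=1$, $n_0=n_4=0$. These are the $W$ and top loops, rescaled by factors $K_W$ and $K_t$. Since $(\sqrt2G_\mu)^{-1}=v^2Z_G$ and $\phi=v+h/\sqrt{Z_h}+\dots$, eq.~(\ref{Leff}) gives
\begin{equation}
K_t=\sqrt{Z_G/Z_h},\qquad K_W=K_t\Big(1+\frac{vZ_G'}{2Z_G}\Big).
\label{K}
\end{equation}
\item $l=0$, $n_0=0$, $n_4=1$. This is the contact term $K_t\,v\,\omega'/6$ given by the LET.
\item $l=2$, $n_0=1$, $n_4=0$. These are the SM two-loop diagrams with one trilinear coupling replaced by $V'''$. Higher $h$ couplings appear only in tadpole and mass insertions, which the renormalization conditions remove.
\item $l=1$, $n_0=n_4=1$. The vertex $V'''$ either corrects the external leg of the contact term, or is joined by two $h$ lines to the $hh\gamma\gamma$ vertex $\omega''$. The second diagram shifts $\omega'$ by $-\frac12\kappa V'''\omega''\ell_h$, where the renormalized on-shell bubble is
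\begin{equation}
\ell_h=-\int_0^1dz\,\ln\frac{m_h^2[1-z(1-z)]}{Q^2}=\ln\frac{Q^2}{m_h^2}+2-\frac{\pi}{\sqrt3}.
\end{equation}
Its ultraviolet pole cancels an infrared pole of the three-loop $\omega'$, see appendix B.
\end{enumerate}

For case 3 and for the external leg we use ref.~\cite{DGMP}. It shows that a trilinear coupling equal to $\kappa_\lambda$ times its SM value multiplies the width by $(1+\kappa_\lambda C_1)/(1-\kappa_\lambda^2\delta Z_H)$. The denominator is the external-leg factor, with
\begin{equation}
\delta Z_H=-\frac{9\,G_\mu m_h^2}{16\sqrt2\,\pi^2}\Big(\frac{2\pi}{3\sqrt3}-1\Big)=-1.536\times10^{-3},
\end{equation}
and $C_1=0.49\times10^{-2}$ for the physical masses. Adding the four cases, we obtain through three loops
\begin{equation}
\P=K_W\P_W+K_t\P_t+K_t\,\frac v6\,\omega'-\frac{\kappa v}{12}\,V'''\omega''\ell_h
+\delta_\lambda\Big[\frac{C_1}{2}(\P_W+\P_t)+\delta Z_H\,\P^{1\ell}\Big].
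\label{master}
\end{equation}
The functions $Z_h$ and $Z_G$ are needed at two loops, and $\omega'$ at three.

Two consequences hold for any heavy masses and $\tan\beta$. First, at one loop $\omega=\ln(m_{H^\pm}^2/Q^2)$, hence $\omega''=2x(1-2x)/v^2$. The three-loop amplitude of the THDM therefore contains
\begin{equation}
\P^{3\ell}\supset-\frac{2\kappa^2}{3v^4}\,x(1-2x)\sum_s\frac{(m_s^2-M^2)^3}{m_s^2}\,\ln\frac{Q^2}{m_h^2}.
\label{log}
\end{equation}
All other terms in eq.~(\ref{master}) depend on the light masses only through their ratios. The massless limit used at two loops thus fails to exist, in general, at three.

Second, at two loops eq.~(\ref{master}) is linear in $\P_W$ and $\P_t$, which ref.~\cite{DS} takes at their $m_h\to0$ values $-7$ and $16/9$. The quartic corrections given there become exact in $m_h/m_W$ and $m_h/m_t$ upon adding
\begin{equation}
\Delta\P^{2\ell}=(K_W-1)(\P_W+7)+(K_t-1)\big(\P_t-\tfrac{16}{9}\big).
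\label{improve}
\end{equation}
Here $K_t-1$ is the factor $K_r^{\rm BSM}$ of that paper. The one-loop kinetic terms are
\begin{gather}
Z_h=1+\frac{\kappa}{3\phi^2}\sum_s\frac{(m_s^2-M^2)^2}{m_s^2},\qquad
Z_G=1+\frac{\kappa}{\phi^2}\sum_{s=H,A}\Theta(m_s^2,m_{H^\pm}^2),\nonumber\\
\Theta(m_1^2,m_2^2)=\frac{m_1^2+m_2^2}{2}-\frac{m_1^2m_2^2}{m_1^2-m_2^2}\ln\frac{m_1^2}{m_2^2}.
\end{gather}
Using $\phi^2\,dm_s^2/d\phi^2=m_s^2-M^2$ in eq.~(\ref{K}), we find
\begin{equation}
K_W-K_t=\frac{\kappa M^2}{v^2}\sum_{s=H,A}\Big[\frac{m_s^2+m_{H^\pm}^2}{m_s^2-m_{H^\pm}^2}\ln\frac{m_s^2}{m_{H^\pm}^2}-2\Big].
\end{equation}

\subsection{The three-loop amplitude in the degenerate scenario}

The two-loop kinetic terms, derived in appendix A, are
\begin{equation}
Z_G=1-N\xi^2\big(L+\tfrac14\big),\qquad
Z_h=Z_G+\frac{Ny}{12}\Big[1+4\xi(2L-1)+y\big(\tfrac74-L\big)+\lambda(L+1)\Big].
\label{Z}
\end{equation}
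The photon self-energy through three loops, derived in appendix B, is
\begin{align}
\omega={}&q^2\Big[L+y\big(L-\tfrac12\big)+\lambda(L-1)+\omega_3\Big]-N\xi^2\big(3L+\tfrac52\big),\label{omega}\\[1mm]
\omega_3={}&\xi^2(4L^2-24L+27)+4\xi y(L-1)^2-\frac{y^2}{2}\Big(L^2-3L+\frac{13}{8}+\frac{27}{16}\zeta_3\Big)\nonumber\\
&-\frac N4\,\xi y\,(L^2+2L+3)+\frac{Ny^2}{128}(102-63\zeta_3)+\frac{y\,V''}{2m^2}\Big(L-\frac16\Big)\nonumber\\
&+\frac{\lambda y}{2}\Big(L^2-3L+7-\frac{21}{2}\zeta_3\Big)+\frac{\lambda^2}{2}(L^2-1)
+\frac{\lambda^2}{N+2}\Big(3L^2-14L+\frac{67}{4}-\frac{21}{2}\zeta_3\Big),\label{omega3}
\end{align}
where $\zeta_3=\zeta(3)$. The last term of eq.~(\ref{omega}) comes from photons attached to Goldstone lines. The term with $V''$ vanishes at $\phi=v$, but its derivative does not.

The operator $\frac12\phi\,d/d\phi$ sends $L\to x$ and $y\to(1-x)y$. At $\phi=v$ it sends $V''\to2N\xi x^2m^2$, by eq.~(\ref{V3}). We differentiate first and then set $Q=m$, which gives
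\begin{gather}
K_t=1+K^{(1)}+K^{(2)},\qquad K_W=K_t-N\xi^2x,\qquad
\frac v6\,\omega'=\frac{q^2x}{3}(1+d_1+d_2)-N\xi^2x,
\end{gather}
with
\begin{align}
K^{(1)}={}&-\frac{N\xi x}{6},\qquad K^{(2)}=\frac{N\xi x}{6}\Big[4\xi+\Big(\frac N4-7\Big)\xi x-\lambda\Big],\qquad d_1=\xi(6x-2)+\lambda,\nonumber\\
d_2={}&\xi^2\Big[-8-3N+(N-48)x+\Big(24-\frac{2N}{3}\Big)x^2-\Big(26+27\zeta_3+N\frac{63\zeta_3-102}{4}\Big)x(1-x)\Big]\nonumber\\
&+\xi\lambda\big[(14-21\zeta_3)(1-x)-6x\big]-\frac{14\lambda^2}{N+2}.
\end{align}
Equation~(\ref{master}) then yields $\P^{2\ell}=K^{(1)}\P^{1\ell}+q^2xd_1/3$ and our main result,
\begin{equation}
\boxed{\begin{aligned}
\P^{3\ell}={}&K^{(2)}\P^{1\ell}-N\xi^2x\,(\P_W+1)+\frac{q^2x}{3}\Big[d_2+K^{(1)}d_1-2N\xi^2x(1-2x)\,\ell_h\Big]\\
&+\delta_\lambda\Big[\frac{C_1}{2}(\P_W+\P_t)+\delta Z_H\,\P^{1\ell}\Big],\qquad\quad \delta_\lambda=\frac{4N}{3}\,\xi x^2\,\frac{m^2}{m_h^2}.
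\end{aligned}}
\label{main}
\end{equation}
The second line is of the same order as the first, because $C_1$ and $\delta Z_H$ are of order $\kappa m_h^2/v^2$. For a doublet ($N=4$, $q^2=1$) the result reads
\begin{align}
\P^{3\ell}={}&-\frac{2\xi x}{3}\Big\{\big[2\xi(1+3x)+\lambda\big]\P_W-\big[2\xi(2-3x)-\lambda\big]\P_t\Big\}\label{pa}\\
&-\frac x3\Big\{\xi^2\Big[32+40x-\frac{40}{3}x^2+(90\zeta_3-76)\,x(1-x)+8x(1-2x)\,\ell_h\Big]\nonumber\\
&\qquad\quad+\xi\lambda\Big[\frac{22}{3}x+(21\zeta_3-14)(1-x)\Big]+\frac73\lambda^2\Big\}\label{pb}\\
&+\frac{16\,\xi x^2m^2}{3m_h^2}\Big[\frac{C_1}{2}(\P_W+\P_t)+\delta Z_H\,\P^{1\ell}\Big].\label{pc}
\end{align}

The inputs are the running parameters $m^2$, $M^2$ and $\Lambda_2$ at $Q=m$. In $\xi=\kappa(m^2-M^2)/v^2$ one may use $v^2=(\sqrt2G_\mu)^{-1}$, since $Z_G-1$ starts at two loops. For the THDM at $\tan\beta=1$, the conditions $V'=V''=0$ give $\Lambda_2=\Lambda_1=-2\kappa N\eta^2L$ at one loop, so that we can set $\lambda=0$ at $Q=m$. Trading $m$ for the pole mass would require in addition the two-loop scalar self-energy, available in ref.~\cite{Martin}.

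\subsection{Checks}

The two-loop terms in eq.~(\ref{omega}) agree with eq.~(B1) of ref.~\cite{DS} and with eq.~(32) of ref.~\cite{DST}. For $N=3$, $x=1$, $\lambda=0$ and $\P_W+\P_t=-47/9$, we recover $\P^{2\ell}=17\Lambda_3/(144\pi^2)$, which is eq.~(28) of ref.~\cite{DST}. In appendix B we also reconstruct the function $F_G$ of ref.~\cite{DS} for unequal masses. This tests our separation of hard and light loops against a unitary-gauge calculation.

At three loops, the non-local poles cancel in each graph after the subtractions of appendix B. The logarithms can be tested independently. With a dot denoting $d/d\ln Q^2$, the standard renormalization-group equations~\cite{MV} give
\begin{gather}
\dot L=-1+y+\lambda+\frac{\xi\,{\rm tr}\,{\cal M}_0^2}{m^2}-4\xi^2-\frac{5\lambda^2}{N+2}-y\Big(3\lambda+4\xi+\frac N2\xi\Big),\nonumber\\
\dot y=y(\lambda+8\xi-y),\qquad \dot\lambda=\frac{N+8}{N+2}\lambda^2+4(N+2)\xi^2,\qquad \dot\phi=-\frac N2\xi^2\phi .
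\end{gather}
Here ${\cal M}_0^2$ is the tree-level mass matrix of the light scalars, which satisfies
\[
V''+3V'/\phi={\rm tr}\,{\cal M}_0^2+Nm^2\big[4\xi(L-1)+yL/2\big].
\]
Applying these equations to eqs.~(\ref{Z})--(\ref{omega3}), we find $\dot Z_h=\dot Z_G=N\xi^2$ and
\begin{equation}
\dot\omega=-q^2\Big[1-12\xi^2-\frac{3\lambda^2}{N+2}\Big]+3N\xi^2+\frac\kappa2\Big(V''\omega''+\frac{3V'\omega'}{\phi^2}\Big).
\label{RG}
\end{equation}
The $\phi$-derivative of the last term cancels the scale dependence of $\ell_h$ in eq.~(\ref{master}). The amplitude is therefore independent of $Q$ through three loops.

The constant terms in eq.~(\ref{RG}) must reproduce the scalar part of the gauge beta function. For a single doublet, they give $-\frac92\kappa^2\Lambda_2^2$ for the ratio of the three-loop term to the one-loop term. This equals the ratio $-\frac98[\Lambda_2/(8\pi^2)]^2$ that follows from ref.~\cite{MSS}.

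\section{Numerical impact of the three-loop BSM contributions}

The numbers in this section follow by direct substitution in the formulas above. They are meant as illustrations, and we impose no constraints on the parameter space. We use $v=246.22$~GeV, $m_h=125$~GeV, $\P_W=-8.325$ and $\P_t=1.835$. The table refers to the degenerate THDM at $\tan\beta=1$, with running masses in GeV.

\begin{center}
\begin{tabular}{ccc|cc|ccc|c}
$m$&$M$&$\Lambda_3$&$x/3$&$\P^{2\ell}$&(\ref{pa})&(\ref{pb})&(\ref{pc})&$\P^{3\ell}$\\ \hline
400&0&5.3&0.333&0.091&0.012&$-0.004$&$-0.006$&$0.002$\\
600&0&11.9&0.333&0.204&0.059&$-0.015$&$-0.030$&$0.014$\\
850&670&9.0&0.126&0.047&0.008&$-0.006$&$-0.006$&$-0.004$
\end{tabular}
\end{center}

In the second row the two-loop correction is $60\%$ of the one-loop BSM term, and the largest three-loop piece is about $30\%$ of the two-loop correction. The three pieces partly cancel, however. In all rows their sum is below $10\%$ of $\P^{2\ell}$, and it changes the width by at most about $0.5\%$. The term in eq.~(\ref{pc}), which is absent from a LET calculation with massless light fields, is essential to this cancellation.

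A small three-loop term does not imply that all higher orders are small. The external-leg factor of ref.~\cite{DGMP} also generates the four-loop term $\frac12\delta_\lambda^2\,\delta Z_H\P^{1\ell}$, which is enhanced by $m^2/m_h^2$. It amounts to $0.004$, $0.10$ and $0.005$ in the three rows, and it should be added when $\delta_\lambda\gtrsim1$. Two-loop terms suppressed by the SM couplings, such as the top-Yukawa terms of ref.~\cite{DS}, may also compete with $\P^{3\ell}$.

For an example with split masses we take point B of ref.~\cite{DS}, $(m_H,m_A,m_{H^\pm},M)=(350,750,760,235)$~GeV. There $K_t-1\approx-0.019$ and $K_W-1\approx-0.017$. Equation~(\ref{improve}) adds $0.022$ to the amplitude, or $7\%$ of the one-loop BSM term.

\section{Conclusions}

We have obtained the three-loop corrections to $h\to\gamma\gamma$ controlled by the quartic couplings of a degenerate scalar multiplet. Equation~(\ref{main}) is exact in $M^2/m^2$. It covers the degenerate aligned THDM at $\tan\beta=1$, the degenerate IDM and the $Z_2$-symmetric real-triplet model. In our examples the three-loop correction is less than a tenth of the two-loop one, owing to cancellations that involve the loop-induced trilinear Higgs coupling.

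For generic masses and $\tan\beta$, we have given the structure of the amplitude through three loops, its logarithm of $m_h$, and the dependence of the two-loop quartic corrections on the ratios of light masses. Completing the three-loop result in that case requires the multi-scale versions of eqs.~(\ref{Z})--(\ref{omega3}), which we have not computed.

\appendix
\section*{Appendix A: Two-loop kinetic terms of the light scalars}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

In both appendices we work in Euclidean space with $d=4-2\eps$ and
\[
\int_k=\int \frac{d^dk}{\pi^{d/2}\,\Gamma(1+\eps)} .
\]
We evaluate integrals at $m=Q=1$. An $n$-loop integral then acquires a factor $e^{-n\eps L}$.

Let $D$ be the massless propagator and $\Delta$ the heavy one in a varying background, and let $\vec a=2\eta\vec\phi$. The two-loop hard effective action is
\begin{equation}
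-\frac N4\int_{X,Y}\vec a(X)\!\cdot\!\vec a(Y)\,D(X-Y)\,\Delta(X,Y)^2+\frac{N(N+2)\Lambda_2}{8}\int_X\Delta(X,X)^2 .
\end{equation}
We expand it to second order in a fluctuation of momentum $p$, using $\delta\Delta=-\Delta\,\delta m^2\Delta$ and $\delta m^2=ah$. The part of $\delta m^2$ quadratic in the fluctuation gives no $p$ dependence. Including the one-loop term,
\begin{equation}
Z_G=1-2N\xi^2S_1,\qquad Z_h-Z_G=\frac{Ny}{12}+4N\xi y\,S_2-\frac{Ny^2}{2}(2S_3+S_4)+\frac{N\lambda y}{2}S_5 .
\label{ZS}
\end{equation}
The $S_i$ are renormalized coefficients of $p^2$. In the sunset graph, the two external legs are attached to the two vertices ($S_1$), to a vertex and a heavy line ($S_2$), to the same heavy line ($S_3$), or to different heavy lines ($S_4$). The term $S_5$ comes from the figure-eight graph.

With $\Omega_k=k^2+1$, we need the standard integral
\begin{equation}
E_{ij}=\int_{k,k'}\frac{1}{\Omega_k^i\,\Omega_{k'}^j\,(k-k')^2}=\frac{\Gamma(i-1+\eps)\Gamma(j-1+\eps)}{\Gamma(1+\eps)^2\,\Gamma(i)\Gamma(j)(1-\eps)(i+j-3+2\eps)} .
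\end{equation}
The angular average of $1/\Omega_{k+p}$ has $p^2$ coefficient $(\eps\,\Omega_k^{-2}-2\Omega_k^{-3})/(2-\eps)$. The bare $S_1$ is thus $(\eps E_{21}-2E_{31})/(2-\eps)=-\frac{1}{4\eps}+\frac18$.

Similarly, $-S_2$ and $-S_3$ are $E_{41}=\frac1{6\eps}+\frac14$ and $E_{51}=\frac1{12\eps}+\frac{13}{72}$, minus the one-loop counterterm graphs $\frac1{6\eps}+\frac16$ and $\frac1{12\eps}+\frac18$. The integral $S_4$ is finite. The $p^2$ coefficient of $1/(\Omega_{k+p/2}\Omega_{k-p/2})$ is $-(\Omega_k^{-3}+\Omega_k^{-4})/4$, so that $S_4=-(E_{32}+E_{42})/2$.

Finally, the renormalized one-loop tadpole, bubble and triangle are $L-1$, $-L-p^2/6$ and $\frac12-p^2/12$. They give $S_5=L/3-(L-1)/6$. Altogether,
\begin{equation}
S_1=\frac L2+\frac18,\quad S_2=\frac L6-\frac1{12},\quad S_3=\frac L{12}-\frac1{18},\quad S_4=-\frac{13}{72},\quad S_5=\frac{L+1}{6},
\end{equation}
and eq.~(\ref{ZS}) becomes eq.~(\ref{Z}).

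\section*{Appendix B: Three-loop self-energy of the photon}
\setcounter{equation}{0}
\renewcommand{\theequation}{B\arabic{equation}}

We compute the vacuum energy in a constant magnetic field $B$, as in calculations of the Euler--Heisenberg Lagrangian~\cite{EH}. We absorb the unit charge in $B$, and denote by a bar $-6$ times the coefficient of $B^2$. Then $\omega=\bar V/\kappa$.

\subsection*{B.1 The graphs}

Let $\vec\chi$ be the light fluctuation, with radial component $h$. We expand $\frac12{\rm Tr}\ln(\Delta^{-1}+ah+\eta\vec\chi^{\,2})$ and contract the light fields. This gives the two-loop sunset with coefficient $-a^2/4$. It also gives graphs (a,b), (c), (d) and (e) of the table below, with coefficients $-\eta^2/2$, $\eta a^2$, $-a^4/4$ and $-a^4/8$. The index sum over a heavy (light) loop gives $2q^2$ ($2$) if the loop feels the field, and $N$ ($4$) otherwise. Light tadpoles are scaleless.

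Let $\Delta_s$ and $b_s(k)$ be the tadpole and bubble integrals of the heavy component $s$. Graphs (f)--(h) come from the ring
\begin{equation}
-\frac\kappa4\int_k\frac{\Pi(k)^2}{k^4},\qquad \Pi(k)=V_0''+\kappa\sum_s\Big[\eta\Delta_s-\frac{a^2}{2}b_s(k)\Big].
\label{ring}
\end{equation}
At $B=0$ we have $\Pi(0)=V''$. The renormalized first two terms of $\Pi$ therefore add up to $\mu_h^2=V''-Nym^2L/2$.

The infrared pole of eq.~(\ref{ring}) multiplies $\Pi(0)^2$, whose $B^2$ term is proportional to the $d$-dimensional product $V''\omega''$. The light bubble of section 3.1 has the opposite ultraviolet pole with the same coefficient. We may thus subtract both minimally, which amounts to $k^{-4}\to k^{-4}+\delta(k)/\eps$ with $\int_k\delta(k)=1$. Rings with only constant insertions then vanish after renormalization. This includes the Goldstone rings, whose pole is proportional to $V'\omega'$ and has zero derivative at $v$.

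Graphs (i) and (j) are the integrals of $(\sum_sb_s)^2+2\sum_sb_s^2$ against $\Lambda_2a^2/(8k^2)$ and $-\Lambda_2^2/16$, respectively.

Each row of the table contributes to $\omega$ its weight times its renormalized value. All rows except (b) also carry a factor $q^2$. The values are derived in sections B.2--B.4.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clccl}
&graph&weight&integral&renormalized value\\ \hline
a&charged heavy bubble $\times$ light bubble&$-4\xi^2$&$Y_1$&$-L^2+6L-\frac{27}4$\\
b&heavy bubble $\times$ charged light bubble&$-N\xi^2$&$Y_2$&$3L+\frac52$\\
c&heavy triangle, two $h$ lines from one vertex&$2\xi y$&$H_0$&$2(L-1)^2$\\
d&heavy square, two uncrossed $h$ lines&$-y^2/2$&$H_1$&$L^2-3L+1$\\
e&heavy square, two crossed $h$ lines&$-y^2/4$&$X$&$\frac54+\frac{27}8\zeta_3$\\
f&ring: $\mu_h^2$ and charged bubble&$y\mu_h^2/(2m^2)$&$I_2$&$L-\frac16$\\
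g&ring: bubble and charged tadpole&$N\xi y/2$&$Y_3$&$-\frac12(L^2+2L+3)$\\
h&ring: bubble and charged bubble&$-Ny^2/4$&$J_2$&$-L^2+\frac L6+\frac{63}{32}\zeta_3-\frac{51}{16}$\\
i&two heavy bubbles and one $h$ line&$\lambda y$&$J_1$&$L^2-3L+\frac92-\frac{21}4\zeta_3$\\
j&four heavy lines between two vertices&$-\lambda^2/(N+2)$&$J_0$&$-3L^2+14L-\frac{67}4+\frac{21}2\zeta_3$
\end{tabular}
\end{center}

The remaining graphs contain the tadpole mass shift $\delta m_s^2=\frac12\kappa\Lambda_2(\sum_r\Delta_r+2\Delta_s)$, and they factorize. At $B=0$ this shift is $\lambda m^2(L-1)$, and its barred sum over $s$ is $2q^2\lambda/m^2$. At two loops it gives the term $q^2\lambda(L-1)$ in $\omega$.

At three loops, the chain $-\frac\kappa4\sum_s(\delta m_s^2)^2b_s(0)$ gives $\frac12q^2\lambda^2(L^2-1)$. The shift also multiplies the mass derivative of the sunset, whose renormalized plain and barred values are $m^2(-L^2+4L-5)$ and $(1-2L)/m^2$. This gives $-\frac12q^2\lambda y(L-1)(L-2)$. Adding these terms to the table yields eqs.~(\ref{omega}) and (\ref{omega3}).

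\subsection*{B.2 Graphs made of bubbles}

Let $\sigma(t)=\sinh(Bt)/B$. In the plane of the field, with complex coordinate $z$, the heat kernel for unit charge is
\begin{equation}
\frac{1}{4\pi\sigma(t)}\exp\Big[-\frac{\cosh(Bt)\,(|z|^2+|z'|^2)-e^{Bt}zz'^*-e^{-Bt}z^*z'}{4\sigma(t)}\Big].
\label{kernel}
\end{equation}
The phases cancel in the charged bubble. With $T=t_1+t_2$, it equals
\[
\int\frac{dt_1dt_2\;e^{-T}\,T^{1-d/2}}{\Gamma(1+\eps)\,\sigma(T)}\exp\Big[-k_\parallel^2\frac{t_1t_2}{T}-k_\perp^2\frac{\sigma(t_1)\sigma(t_2)}{\sigma(T)}\Big].
\]
From now on $s=k^2$. We introduce
\begin{equation}
\psi(s)=\int_0^1\frac{du}{[1+u(1-u)s]^{1+\eps}},\qquad s(s+4)\psi'=2-[2+(1+\eps)s]\,\psi .
\label{ode}
\end{equation}
Expanding the bubble in $B$ and averaging $k_\perp^2\to2s/d$, we find
\begin{equation}
b=\frac{1/\eps-(s+4)\psi/2}{1-2\eps},\qquad \bar b=s\psi'+(1+\eps)\psi-\frac{2s\psi''}{2-\eps}.
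\end{equation}
The moments linear in $\psi$ are Beta integrals:
\begin{gather}
k_n=\int_k\frac{\psi}{s^n}=\frac{\Gamma(2-\eps-n)\Gamma(n-1+2\eps)\Gamma(n-1+\eps)^2}{\Gamma(1+\eps)^2\Gamma(2-\eps)\Gamma(2n-2+2\eps)},\qquad
\int_k\frac{b}{s^n}=\frac{k_n}{n-2+2\eps},\nonumber\\
I_n=\int_k\frac{\bar b}{s^n}=\frac{(n-1+2\eps)\,[n(n+1)+\eps(2-\eps)]}{(2-\eps)(2n-1+2\eps)}\,k_n .
\end{gather}
In particular,
\[
I_0=-\frac{2}{\eps(1-\eps)},\quad I_1=\frac2\eps+1+\frac72\eps+\dots,\quad I_2=-\frac1\eps-\frac76-\frac{47}{36}\eps+\dots,\quad Y_3=\int_k\frac{b}{s^2}=\frac{k_2}{2\eps}.
\]
For massless lines, $b$ and $\bar b$ become ${\rm B}(1-\eps,1-\eps)\,s^{-\eps}/\eps$ and $-6\eps^2\,{\rm B}(-\eps,-\eps)\,s^{-2-\eps}/(2-\eps)$, where ${\rm B}$ is Euler's function. The moments with $n=\eps$ and $n=2+\eps$ then give, up to ${\cal O}(\eps)$,
\begin{equation}
Y_1=-\frac1{\eps^2}-\frac7{2\eps}-\frac{35}4,\qquad Y_2=-\frac1\eps+\frac52 .
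\end{equation}

For $J_n=\int_kb\,\bar b/s^n$ we need $\Psi_n=\int_k\psi^2/s^n$. Integration by parts gives $\int_ks^{1-n}\psi\psi'=\frac12(n-2+\eps)\Psi_n$. Multiplying eq.~(\ref{ode}) by $\psi/s^{n+1}$ and integrating, we obtain
\begin{equation}
(n+3\eps)\Psi_n+4(n+\eps)\Psi_{n+1}=4k_{n+1}.
\label{rec}
\end{equation}
At $\eps=0$, the substitution $s=2\cosh\theta-2$ gives $\psi=\theta/\sinh\theta$, hence $\Psi_1=2\int_0^\infty\theta^2d\theta/\sinh\theta=7\zeta_3$. The recursion then yields
\[
\Psi_0=\frac{4}{3\eps^3(1-\eps)}-\frac{28}{3}\zeta_3,\qquad \Psi_2=-\frac1\eps+2-\frac74\zeta_3,\qquad \Psi_3=\frac1{3\eps}-\frac{19}{72}+\frac7{16}\zeta_3 .
\]
We eliminate $\psi''$ with the derivative of eq.~(\ref{ode}), $s(s+4)\psi''=-(1+\eps)\psi-[6+(3+\eps)s]\psi'$, and $\Psi_{n-1}$ with eq.~(\ref{rec}). This gives
\begin{equation}
(1-2\eps)J_n=\frac{I_n}{\eps}-k_n-\frac{[n(3+\eps)+3\eps(3-\eps)]\Psi_n+6(n-1+\eps)\Psi_{n+1}}{2(2-\eps)},
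\end{equation}
and therefore
\begin{equation}
J_0=-\frac3{\eps^2}-\frac{19}{2\eps}-\frac{91}4+\frac{21}2\zeta_3,\quad
J_1=\frac1{\eps^2}+\frac2\eps+8-\frac{21}4\zeta_3,\quad
J_2=\frac{I_2}{\eps}+\frac{63}{32}\zeta_3-\frac{51}{16}.
\end{equation}

\subsection*{B.3 One heavy loop with two $h$ lines}

Gaussian integration over the vertices gives the parametric integrand $e^{-T}U^{1-d/2}/U_B$. Here $T$ is the total heavy proper time, $U$ is the first Symanzik polynomial, and $U_B$ is its analogue for the kernel (\ref{kernel}). If $U_B=U+B^2W/6+\dots$, the barred integrand is $e^{-T}WU^{\eps-3}$.

A neutral line changes the Gaussian matrix by a term of rank one, so $U_B$ obeys the usual deletion--contraction rule for such lines. A closed charged loop gives $\sigma$ of its total proper time. In graph (e), let $t_1,\dots,t_4$ label consecutive heavy lines. Let the $h$ lines, with parameters $s_1$ and $s_2$, span $(t_1,t_2)$ and $(t_2,t_3)$. Then
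\[
U_B=s_1s_2\,\sigma(T)+s_1\,\sigma(t_2+t_3)\sigma(t_4+t_1)+s_2\,\sigma(t_1+t_2)\sigma(t_3+t_4)+\sum_i\cosh(Bt_i)\prod_{j\ne i}\sigma(t_j).
\]
We scale to $T=1$, denote by $e_i$ the elementary symmetric polynomials of the $t$'s, and define
\begin{gather*}
u=t_1+t_2,\quad w=t_2+t_3,\quad c=uw-t_2,\quad \rho=(1-2u)(1-2w),\\
\alpha_1=u(1-u),\quad \alpha_2=w(1-w),\quad \gamma=\alpha_1\alpha_2,\quad A_i=s_i+\alpha_i .
\end{gather*}
In these variables $e_3=\gamma-c^2$, and the expansion of $U_B$ gives
\begin{gather}
U=A_1A_2-c^2,\qquad W=U-2\,(A_1\alpha_2^2+A_2\alpha_1^2+r),\nonumber\\
r=e_2e_3-e_4-\gamma(\alpha_1+\alpha_2)=c^4-6\gamma c^2+2\gamma\rho c-3\gamma^2 .
\end{gather}
Let $f=\int ds_1ds_2\,U^{\eps-2}$. Writing $c^2=A_1A_2-U$ and integrating by parts, we find
\begin{equation}
\int ds_1ds_2\,WU^{\eps-3}=\Big[1+\frac{2(1-\eps)}{2-\eps}\frac{r}{c^2}\Big]f-\frac{2\,e_3^{\eps-1}}{(1-\eps)(2-\eps)}\Big(\alpha_1+\alpha_2+\frac r{c^2}\Big).
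\label{sint}
\end{equation}

\paragraph{The crossed graph.} This integral is finite, so we set $\eps=0$. Then $f=\ell/c^2$ with $\ell=\ln(\gamma/e_3)$, and the $T$ integral gives $\Gamma(2)=1$. Using $t_1t_3+t_2t_4=2\gamma+2c^2-\rho c$, one verifies by differentiation that eq.~(\ref{sint}) equals
\begin{equation}
\frac{\partial}{\partial c}\Big[\ell\,\Big(\frac{\gamma^2}{c^3}-\frac{\gamma\rho}{c^2}+\frac{6\gamma-1}{c}+c-\rho\Big)-\frac\gamma c-c\Big]+\frac{2-e_2-3(t_1t_3+t_2t_4)}{e_3}.
\end{equation}
The bracket is regular at $c=0$, and the measure on the simplex is $du\,dw\,dc$. In the last term, permutation symmetry allows us to replace $3(t_1t_3+t_2t_4)$ by $e_2$. The four faces contribute equally to the boundary term, by the reflections $u\to1-u$ and $w\to1-w$. On the face $t_2=0$ we have $c=uw$ and $e_3=uwz$, where now $z=1-u-w$. Hence
\begin{equation}
X=2\int_{\rm simplex}\frac{1-e_2}{e_3}+4\int_{z>0}du\,dw\,\Big\{\ell\,\Big[2-\frac{1-z(1-z)}{uw}\Big]-z-2uw\Big\}.
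\end{equation}

On the face, the integrals of $\ell$, of $\ell\,z(1-z)/(uw)$ and of $z+2uw$ are elementary, and each equals $1/4$. The variables $u/(1-w)$ and $w/(1-u)$, with product $t$, turn the integral of $\ell/(uw)$ into $\int_0^1dt\,\ln t\,\ln(1-t)/[t(1-t)]=2\zeta_3$.

The simplex integrals are two-dimensional vacuum graphs with four lines. In position space they are moments of modified Bessel functions,
\[
\int\frac1{e_3}=8\int_0^\infty tK_0^4\,dt,\qquad \int\frac{e_2}{e_3}=6\int_0^\infty t^3K_0^2K_1^2\,dt=2\int_0^\infty(t-t^3)K_0^4\,dt .
\]
The last step uses $\nabla^2K_0^4=4K_0^4+12K_0^2K_1^2$. From ref.~\cite{BBBG}, $\int tK_0^4\,dt=\frac78\zeta_3$ and $\int t^3K_0^4\,dt=\frac7{32}\zeta_3-\frac3{16}$. Therefore
\begin{equation}
X=14\zeta_3-\Big(\frac{21}8\zeta_3+\frac34\Big)+2-8\zeta_3=\frac54+\frac{27}8\zeta_3 .
\end{equation}
As a check, the same steps applied to $f$ alone give $14\zeta_3-8\zeta_3=6\zeta_3$, the familiar period of the tetrahedron.

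\paragraph{The planar graphs.} Graph (c) is the face $t_2=0$, on which $r=c^2(u^2+w^2-1)$. Graph (d) has the same $U_B$, with the line $z$ split in two, which supplies a factor $z$. For $k=0,1$, eq.~(\ref{sint}) gives
\begin{equation}
H_k=\frac{\Gamma(1+k+3\eps)}{(2-\eps)\Gamma(1+\eps)^3}\int_{z>0}du\,dw\;z^k\Big\{\big[\eps+2(1-\eps)(u^2+w^2)\big]f+\frac{2z^\eps(uw)^{\eps-1}}{1-\eps}\Big\}.
\label{Hk}
\end{equation}
Rescaling $A_1$ by $u^2$ in the definition of $f$ gives a parametric form of the triangle rule~\cite{CT}. Together with the value of $f$ at $z=0$, it reads
\[
u\frac{\partial f}{\partial u}=(2\eps-2)f+\frac{(uwz)^{\eps-1}}{(1-\eps)(1-u)},\qquad f\big|_{z=0}=\frac{\Gamma(\eps)\Gamma(1-\eps)}{1-\eps}\,(uw)^{2\eps-2}.
\]
We integrate by parts in $u$ for $\frac12<\eps<1$ and continue analytically:
\begin{align}
\frac{1-\eps}{\Gamma(\eps)}\int_{z>0}du\,dw\,u^iw^jf={}&\frac{\Gamma(1-\eps)\Gamma(i-1+2\eps)\Gamma(j-1+2\eps)}{\Gamma(i+j-1+4\eps)}\nonumber\\
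&-\frac{\Gamma(i+\eps)\Gamma(j+\eps)}{(i-1+2\eps)(j-1+2\eps)\Gamma(i+j-1+3\eps)}.
\end{align}
Let $f_{ij}$ be the integral of $u^iw^jf$ multiplied by $\eps^2(1-\eps)\Gamma(1+3\eps)/\Gamma(1+\eps)^3$. Through order $\eps^2$,
\[
f_{00}=2+3\eps+4\eps^2,\quad f_{10}=\tfrac12+\eps+2\eps^2,\quad f_{20}=\tfrac12+2\eps^2,\quad f_{30}=\tfrac12-\tfrac12\eps+\tfrac52\eps^2,\quad f_{21}=\eps^2 .
\]
Equation~(\ref{Hk}) becomes
\begin{align}
H_0&=\frac{\eps f_{00}+4(1-\eps)f_{20}+2}{\eps^2(1-\eps)(2-\eps)}=\frac2{\eps^2}+\frac3\eps+9,\\
H_1&=\frac{(1+3\eps)\big[\eps(f_{00}-2f_{10})+4(1-\eps)(f_{20}-f_{30}-f_{21})\big]+2(1+\eps)}{\eps^2(1-\eps)(2-\eps)}=\frac1{\eps^2}+\frac4\eps+\frac{13}2 .
\end{align}

\subsection*{B.4 Subtractions}

We use the standard counterterms of scalar graphs. They are $-1/\eps$ for a bubble, $z_2=\frac1{2\eps^2}-\frac1{2\eps}$ for a triangle with one side doubled, and $-z_2\sum_im_i^2+p^2/(4\eps)$ for a sunset self-energy. When the last one is closed by a heavy line, $p^2$ can be replaced by $-m^2$. The barred one-loop integrals with one and two propagators are $1$ and $1+\eps$. With $E=e^{-\eps L}$, the subtracted integrals are
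\begin{align}
Y_1&\to E^3Y_1-E^2I_0/\eps-E\big(2z_2+\tfrac1{2\eps}\big),&
Y_2&\to E^3Y_2,\nonumber\\
J_0&\to E^3J_0-3E^2I_0/\eps-E\big(6z_2+\tfrac1{2\eps}\big),&
Y_3&\to E^2Y_3+(E-1)/\eps^2+z_2,\nonumber\\
H_0&\to E^3H_0-2E^2I_1/\eps+E\big(2z_2+\tfrac1{\eps^2}\big),&
J_1&\to E^3J_1-E^2I_1/\eps+2Ez_2,\nonumber\\
H_1&\to E^3H_1-E^2(1+2\eps)I_1/\eps+E(1+\eps)/\eps^2,&
I_1&\to E^2I_1-2E/\eps,\nonumber\\
J_2&\to E^3J_2-E^2I_2/\eps+E(E-1)(1+\eps)/\eps^2,&
I_2&\to E^2I_2+E(1+\eps)/\eps .
\end{align}
The entries for $Y_3$, $I_2$ and $J_2$ include the infrared subtraction. Each of $Y_1$, $Y_2$ and $J_0$ is left with the same local pole $-1/\eps$, as required for graphs that differ only in their masses. Charge renormalization removes it. All other poles cancel. The finite parts are the values in the table, together with $1-2L$ for the sunset $I_1$.

\subsection*{B.5 The two-loop function for unequal masses}

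Consider the sunset made of a neutral scalar of mass $m_1$, the scalar $H^\pm$ of mass $m_2$, and a charged Goldstone boson. Let $\delta=m_1^2-m_2^2$, so that the coupling is $\delta/v$. In four dimensions, eq.~(\ref{kernel}) gives the barred heavy propagator $6m_2^2/(k^2+m_2^2)^4$. The barred massless propagator is $-\frac38$ times the squared distance. In units of $\kappa\,\delta^2/v^2$, these two insertions contribute to $\omega$, respectively,
\[
\frac{\ln(m_1^2/Q^2)-1}{m_2^2}+\frac1\delta-\frac{m_2^2}{\delta^2}\ln\frac{m_1^2}{m_2^2}\qquad\text{and}\qquad \frac{3\,\Theta(m_1^2,m_2^2)}{\delta^2}.
\]
The light $W$ loop adds $-21\ln Z_G$ to the self-energy in this normalization, that is, $-21\,\Theta/\delta^2$ in the same units. The sum of the three terms is
\[
\frac{\ln(m_1^2/Q^2)-1}{m_2^2}-\frac{8m_1^2+10m_2^2}{\delta^2}+\frac{m_2^2(17m_1^2+m_2^2)}{\delta^3}\ln\frac{m_1^2}{m_2^2},
\]
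which is the function $F_G(m_1^2,m_2^2)$ of ref.~\cite{DS}.

\begin{thebibliography}{99}\small
\bibitem{GH} J.~F.~Gunion and H.~E.~Haber, hep-ph/0207010.
\bibitem{rho} S.~Hessenberger and W.~Hollik, arXiv:1607.04610.
\bibitem{hhh} J.~Braathen and S.~Kanemura, arXiv:1911.11507; G.~Degrassi, R.~Gr\"ober and P.~Slavich, arXiv:2508.11539; J.~Braathen, F.~Egle and A.~Verduras Schaeidt, arXiv:2604.13922.
\bibitem{single} H.~Bahl et al., arXiv:2603.26633, and references therein.
\bibitem{DS} G.~Degrassi and P.~Slavich, arXiv:2307.02476.
\bibitem{LET} M.~A.~Shifman, A.~I.~Vainshtein, M.~B.~Voloshin and V.~I.~Zakharov, Sov.\ J.\ Nucl.\ Phys.\ {\bf 30} (1979) 711; B.~A.~Kniehl and M.~Spira, hep-ph/9505225.
\bibitem{ABK} M.~Aiko, J.~Braathen and S.~Kanemura, arXiv:2307.14976.
\bibitem{DST} G.~Degrassi and P.~Slavich, arXiv:2407.18185.
\bibitem{DGMP} G.~Degrassi, P.~P.~Giardino, F.~Maltoni and D.~Pagani, arXiv:1607.04251.
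\bibitem{GoH} M.~Gorbahn and U.~Haisch, arXiv:1607.03773.
\bibitem{BNW} J.~Braathen, W.~Naskar and G.~Weiglein, arXiv:2608.25705.
\bibitem{Smirnov} V.~A.~Smirnov, \emph{Applied Asymptotic Expansions in Momenta and Masses}, Springer Tracts Mod.\ Phys.\ {\bf 177} (2002).
\bibitem{BKMP} G.~Buchalla, F.~K\"onig, C.~M\"uller-Salditt and F.~Pandler, arXiv:2312.13885.
\bibitem{KOSY} S.~Kanemura, Y.~Okada, E.~Senaha and C.-P.~Yuan, hep-ph/0408364.
\bibitem{chiral} S.~Weinberg, Physica A {\bf 96} (1979) 327; G.~Buchalla, O.~Cat\`a and C.~Krause, arXiv:1312.5624.
\bibitem{Martin} S.~P.~Martin, hep-ph/0312092.
\bibitem{MV} M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B {\bf 222} (1983) 83 and {\bf 249} (1985) 70.
\bibitem{MSS} L.~N.~Mihaila, J.~Salomon and M.~Steinhauser, arXiv:1201.5868.
\bibitem{EH} J.~Schwinger, Phys.\ Rev.\ {\bf 82} (1951) 664; C.~Schubert, hep-th/0101036; I.~Huet, M.~Rausch de Traubenberg and C.~Schubert, arXiv:1812.08380.
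\bibitem{BBBG} D.~H.~Bailey, J.~M.~Borwein, D.~Broadhurst and M.~L.~Glasser, arXiv:0801.0891.
\bibitem{CT} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl.\ Phys.\ B {\bf 192} (1981) 159.
\end{thebibliography}

\end{document}
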